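\documentclass[11pt]{amsart}
\usepackage{bm,amssymb,amsmath}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\origin}{{\bm 0}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title{Pulling back singularities by pushing forward a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giraldo and Roeder showed that a singular hypersurface, or a singular
codimension one foliation, stays singular when it is pulled back by a finite
holomorphic germ $(\C^n,\origin) \rightarrow (\C^n,\origin)$. We give a short,
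elementary proof. For hypersurfaces, it consists of summing the chain rule over
the fibers of the map and cancelling a common factor.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of these two theorems of Giraldo and Roeder \cite{GR}:

\begin{THMA}
Suppose that $g: (\C^n,\origin) \rightarrow (\C^n,\origin)$ is a finite
holomorphic germ and that $X$ is an analytic hypersurface germ at $\origin$.
If $X$ is singular at $\origin$, then so is $g^{-1}(X)$.
\end{THMA}

\begin{THMB}
Suppose that $g: (\C^n,\origin) \rightarrow (\C^n,\origin)$ is a finite
holomorphic germ and that $\F$ is a codimension one holomorphic foliation germ
at $\origin$. If $\F$ is singular at $\origin$, then so is $g^*\F$.
\end{THMB}

In Theorem A both $X$ and $g^{-1}(X)$ carry the reduced structure. If
$g^{-1}(X)$ is smooth and $\psi$ is a reduced equation of $X$, we therefore know
only that $\psi \circ g = x_1^m$ in suitable coordinates, for some $m \geq 1$.
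When $m = 1$ the chain rule gives $d\psi(\origin) \neq 0$ at once. To handle
every $m$, we push the vector field $x_1\,\partial/\partial x_1$ forward by
summing over the fibers of $g$. The result is a holomorphic vector field $v$ with
$d\psi(v) = m\delta\psi$, where $\delta$ is the degree of $g$. The key point is
that $v$ vanishes on $X$. Hence $v/\psi$ is still holomorphic, and $d\psi$ takes
the non-zero constant value $m\delta$ on it.

The question goes back to Ebenfelt--Rothschild \cite{ER}, who asked it for germs
$X$ of any dimension. They settled it for curves, and also when $\det(Dg)$ is not
identically zero on $g^{-1}(X)$; see also Lebl \cite{LEBL} and Denkowski
\cite{DE}. Complete intersections are the subject of a preprint of Nowak
\cite{NOWAK}. An algebraic version of the question, due to Lipman and Huneke, is
studied by Asgharzadeh \cite{ASG}, who uses traces to treat extensions of prime
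degree.

The earlier proofs of Theorem A that we know all begin with isolated
singularities, and then use generic hyperplane sections and induction on $n$. For
the isolated case, Giraldo--Roeder use foliations and the exactness of a Koszul
complex. Jelonek \cite{JEL} has a shorter argument, which compares the homology
of two Milnor fibers and rests on Milnor's bouquet theorem. It is presented again
by Jelonek--Jorge Perez--Ara\'ujo dos Santos \cite[Theorems 4.2 and 4.5]{JJA},
along with a variant based on the Brieskorn--Sebastiani theorem and traces of
differential forms. The proof below needs none of these tools, and it has no
slicing, induction, or separate cases. It uses only that a finite map is a
branched covering, the Riemann Extension Theorem, and divisibility of holomorphic
germs.

Two of its ideas come from elsewhere. First, it is a known device to descend a
differential operator by composing it with a trace or another splitting. \`Alvarez
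Montaner--Huneke--N\'u\~nez-Betancourt \cite[Theorem 3.14]{AHN} and, for finite
holomorphic germs, Broustet--H\"oring \cite[Lemma~4.2]{BH} use it to compare
Bernstein--Sato polynomials. What we add is to apply it to
$x_1\,\partial/\partial x_1$ and then to divide by $\psi$. Second, we pass from
Theorem A to Theorem B by pushing forward a first integral, as in
\cite[Proposition~3.1]{GR}, though with the norm in place of the trace.

Section \ref{SEC:BACKGROUND} recalls the textbook facts that we need. In Section
\ref{SEC:REDUCTION} we reduce Theorem~B to Theorem~A. The proof of Theorem A,
which does not depend on Section \ref{SEC:REDUCTION}, is in
Section~\ref{SEC:PROOFS}.

\vspace{0.1in}
\noindent\textbf{Notational Conventions}:\\
We write $\bx = (x_1,\ldots,x_n)$ and $\by = (y_1,\ldots,y_n)$ for coordinates,
centered at $\origin$, in the source and target of $g = (g_1,\ldots,g_n)$. The
same symbol denotes a germ and a representative of it.

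\section{Background}
\label{SEC:BACKGROUND}

\subsection{Finite Maps}
\label{SUBSEC:FINITE}
The germ $g$ is {\em finite} if $\origin$ is an isolated point of
$g^{-1}(\origin)$. Such a germ is a branched covering in the following sense
\cite[Section 15.1]{RUDIN}. There are arbitrarily small connected open
neighborhoods $U$ and $W$ of $\origin$ for which $g: U \rightarrow W$ is proper
and onto, with $g^{-1}(\origin) = \{\origin\}$. The critical values form a
nowhere dense analytic set $\Delta \subset W$, and over $W \setminus \Delta$ the
map is a covering with a finite number $\delta \geq 1$ of sheets. In particular,
$g$ has $\delta$ holomorphic inverse branches $s_1,\ldots,s_\delta$ on any ball
in $W \setminus \Delta$.

The {\em trace} and {\em norm} of a holomorphic function $f$ on $U$ are defined
for $\by \in W \setminus \Delta$ by
\begin{align*}
(\Tr f)(\by) = \sum_{g(\bx) = \by} f(\bx)
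\qquad \mbox{and} \qquad
(\Nm f)(\by) = \prod_{g(\bx) = \by} f(\bx).
\end{align*}

\begin{lemma}\label{LEM:TRACE}
The functions $\Tr f$ and $\Nm f$ extend holomorphically to $W$. If $\by \in W$
and $f$ vanishes on $g^{-1}(\by)$, then both extensions vanish at $\by$.
\end{lemma}

\begin{proof}
Locally on $W \setminus \Delta$ they are the sum and the product of the
holomorphic functions $f \circ s_j$. Since $g$ is proper, they are bounded near
each point of $\Delta$, so the Riemann Extension Theorem applies.

Suppose $f$ vanishes on $g^{-1}(\by)$, and let $\epsilon > 0$. The set
$g(\{|f| \geq \epsilon\})$ misses $\by$, and it is closed in $W$ because $g$ is
proper. Thus $|\Tr f| \leq \delta\epsilon$ and $|\Nm f| \leq \epsilon^\delta$ on
a neighborhood of~$\by$. Now let $\epsilon \rightarrow 0$.
\end{proof}

\subsection{Hypersurfaces}
The ring $\mathcal{O}_{\C^n,\origin}$ has unique factorization, and an
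irreducible germ divides every germ that vanishes on its zero set
\cite[Chapter 0, Section 1]{GH}. Hence every hypersurface germ $X$, irreducible
or not, is the zero set of a square-free germ $\psi$, and
\begin{align}\label{EQN:DIVISION}
\mbox{$\psi$ divides every holomorphic germ that vanishes on $X$.}
\end{align}
We call $\psi$ a {\em reduced equation} of $X$. If $d\psi(\origin) \neq 0$, then
$X$ is smooth at $\origin$ by the Implicit Function Theorem.

\begin{lemma}\label{LEM:POWER}
If the zero set of $f \in \mathcal{O}_{\C^n,\origin}$ is a smooth hypersurface
through $\origin$, then $f = x_1^m$ in suitable local coordinates, for some
$m \geq 1$.
\end{lemma}

\begin{proof}
Take coordinates in which the zero set is $\{x_1 = 0\}$. Each irreducible factor
of $f$ divides $x_1$, so $f = x_1^m u$ with $u$ a unit. Replace $x_1$ by
$x_1 u^{1/m}$.
\end{proof}

\subsection{Codimension one foliations}
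A codimension one foliation germ $\F$ is given by a holomorphic one form $\omega$
that satisfies $\omega \wedge d\omega = 0$ and whose zero set has codimension at
least two. It is {\em singular} at $\origin$ if $\omega(\origin) = 0$, and
{\em regular} otherwise. The pullback $g^*\F$ is given by $g^*\omega$ divided by
the greatest common divisor of its coefficients. If $g^*\F$ is regular at
$\origin$, then the Frobenius Theorem provides coordinates in which
\begin{align}\label{EQN:FROBENIUS}
g^*\omega = h \, dx_1 \quad \mbox{for some holomorphic germ $h \not\equiv 0$.}
\end{align}

\section{Reduction of Theorem B to Theorem A}
\label{SEC:REDUCTION}

\begin{proposition}\label{PROP:A_IMPLIES_B}
Theorem A implies Theorem B.
\end{proposition}

\begin{proof}
Let $\F$ be given by $\omega$, and suppose that $g^*\F$ is regular at $\origin$.
Choose coordinates, and then $g: U \rightarrow W$ as in Section
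\ref{SUBSEC:FINITE}, so that (\ref{EQN:FROBENIUS}) holds on $U$. Let
$\varphi = \Nm x_1$. By Lemma~\ref{LEM:TRACE}, $\varphi$ is holomorphic on $W$
and $\varphi(\origin) = 0$.

On a ball in $W \setminus \Delta$, the function $\varphi$ is the product of the
non-constant functions $x_1 \circ s_j$, so $\varphi \not\equiv 0$. Pulling
(\ref{EQN:FROBENIUS}) back by $s_j$ gives
$\omega = (h \circ s_j)\, d(x_1 \circ s_j)$, and hence
$\omega \wedge d(x_1 \circ s_j) = 0$ for each $j$. By the product rule and the
identity theorem,
\begin{align}\label{EQN:FIRST_INTEGRAL}
\omega \wedge d\varphi = 0 \quad \mbox{on $W$.}
\end{align}
Pulling this back by $g$ and cancelling $h$ gives
$dx_1 \wedge d(\varphi \circ g) = 0$. So, near $\origin$, the function
$\varphi \circ g$ depends on $x_1$ alone. It vanishes at $\origin$ but not
identically, and therefore the germ of its zero set is $\{x_1 = 0\}$.

Theorem A now shows that the hypersurface $\{\varphi = 0\}$ is smooth at
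$\origin$. By Lemma~\ref{LEM:POWER} we may assume that $\varphi = y_1^r$ with
$r \geq 1$, and then (\ref{EQN:FIRST_INTEGRAL}) gives $\omega = b \, dy_1$ for a
holomorphic germ $b$. Since $\omega$ does not vanish on any hypersurface,
$b(\origin) \neq 0$. Thus $\F$ is regular at~$\origin$.
\end{proof}

\begin{remark}
We use the norm of $x_1$ because its trace can be identically zero, as it is for
$g(\bx) = (x_1^2,x_2,\ldots,x_n)$.
\end{remark}

\section{Proof of Theorems A and B}
\label{SEC:PROOFS}

By Proposition \ref{PROP:A_IMPLIES_B}, only Theorem A remains to be proved.

\begin{proof}[Proof of Theorem A]
Let $\psi$ be a reduced equation of $X$, and suppose that $g^{-1}(X)$ is smooth
at $\origin$. By Lemma \ref{LEM:POWER} we can choose coordinates, and then
$g: U \rightarrow W$ as in Section~\ref{SUBSEC:FINITE}, so that
$\psi \circ g = x_1^m$ on $U$. Apply $x_1\,\partial/\partial x_1$ to this
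equation:
\begin{align*}
\sum_{i=1}^n \left(\frac{\partial \psi}{\partial y_i} \circ g\right)
x_1 \frac{\partial g_i}{\partial x_1} = m \, (\psi \circ g).
\end{align*}
Summing over the $\delta$ preimages of a point of $W \setminus \Delta$ gives
\begin{align}\label{EQN:MAIN}
\sum_{i=1}^n \frac{\partial \psi}{\partial y_i} \, v_i = m \delta \, \psi,
\qquad \mbox{where} \quad
v_i = \Tr\left(x_1 \frac{\partial g_i}{\partial x_1}\right).
\end{align}
By Lemma \ref{LEM:TRACE}, each $v_i$ is holomorphic on $W$, so (\ref{EQN:MAIN})
holds on all of $W$. Since $x_1$ vanishes on $g^{-1}(X)$, the same lemma shows
that $v_i$ vanishes on $X$. By (\ref{EQN:DIVISION}) we can write
$v_i = a_i \psi$ with $a_i \in \mathcal{O}_{\C^n,\origin}$. Cancelling $\psi$ in
(\ref{EQN:MAIN}) leaves
\begin{align*}
\sum_{i=1}^n \frac{\partial \psi}{\partial y_i} \, a_i = m\delta \neq 0.
\end{align*}
Hence $d\psi(\origin) \neq 0$, and $X$ is smooth at $\origin$.
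\end{proof}

\end{document}
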